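\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Follow}{\textnormal{\textsc{Follow}}}

\title{Compact Routing with Optimal Additive Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected, unweighted, undirected graph on $n$ nodes. An $(\alpha,\beta)$-routing scheme
gives each node an address and a table, so that a message between two nodes at distance $d$ is
delivered by local decisions in at most $\alpha d+\beta$ steps. Gavoille and Sommer [SPAA 2011] proved
that a $(1,\beta)$-routing scheme with polylogarithmic addresses needs tables of
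$\tilde\Omega(n/\beta^2)$ bits, while the known upper bound for general graphs was $\Ot(n/\beta)$.
We close this gap. For every $\beta\ge1$, every graph has a $(1,\beta)$-routing scheme with tables of
$\Ot(1+n/\beta^2)$ bits, addresses of $\lceil\log n\rceil$ bits and polylogarithmic headers. In
particular, polylogarithmic tables suffice for additive stretch $\sqrt n$. Up to polylogarithmic
factors, this determines the table size for every fixed $\alpha<2$ and every $\beta$.

For $\alpha=2$ we give a $(2,1)$-routing scheme with tables of $\Ot(n^{2/3})$ bits. This improves on the
$\Ot(n^{3/4})$ bits of Abraham and Gavoille [DISC 2011] and on the stretch $(2+\varepsilon,1)$ of Roditty
and Tov [PODC 2015].
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected, unweighted, undirected graph on $n$ nodes. The edges at each node $v$
carry \emph{port numbers} $1,\ldots,\deg(v)$, which are part of the input. A \emph{routing scheme} assigns
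an \emph{address} and a \emph{table} to every node. A message carries a \emph{header}, which initially
is the address of its target. The node holding the message reads the header and its own table. It then
either accepts the message, or rewrites the header and sends the message through one of its ports.
We have an \emph{$(\alpha,\beta)$-routing scheme} if for all nodes $s,t$ a message from $s$ reaches $t$ along a walk
of length at most
\[
  \alpha\cdot d(s,t)+\beta\,,
\]
where $d$ is the distance in $G$. When $\alpha=1$ we call $\beta$ the \emph{additive stretch}. The main
parameters are the stretch and the size of the largest table. Addresses and headers are required to
have polylogarithmic length.

Every graph has a subgraph of average degree $O(n^{1/3})$ that preserves distances up to an additive
error of $6$ \cite{BKMP}, so one might hope to route with small tables and small additive stretch.
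Gavoille and Sommer \cite{GS} ruled this out. They proved that tables of $\mu$ bits force additive
stretch $\tilde\Omega(\sqrt{n/\mu})$, or equivalently that additive stretch $\beta$ requires tables of
$\tilde\Omega(n/\beta^2)$ bits. They also gave a scheme with table size and additive stretch both
$\Ot(n^{1/3})$, but only for graphs of linear local treewidth, such as planar graphs.

For general graphs the best upper bound we are aware of is the folklore $\Ot(n/\beta)$, obtained by
routing exactly to $O(n/\beta)$ centers. The two bounds are far apart. For polylogarithmic tables, for
instance, they only place the optimal additive stretch somewhere between roughly $\sqrt n$ and
roughly $n$.

We show that the lower bound is the truth for every $\beta$: tables of $\Ot(1+n/\beta^2)$ bits suffice in
every graph (Theorem~\ref{thm:additive}). The scheme also works in weighted graphs, where the additive
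stretch becomes $\beta$ times the largest edge length. The lower bound holds for every fixed $\alpha<2$
(Theorem~\ref{thm:lower}). Hence the worst-case table size of $(\alpha,\beta)$-routing is
$\tilde\Theta(n/\beta^2)$ for all fixed $1\le\alpha<2$ and all $1\le\beta\le\sqrt n$.
Table~\ref{tab:summary} lists the old and the new bounds.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Stretch & Table Size & Comment & Reference\\ \hline
$(1,\beta)$ & $\tilde\Omega(n/\beta^2)$ & Lower bound & \cite{GS}\\
$(1,\Ot(n^{1/3}))$ & $\Ot(n^{1/3})$ & Linear local treewidth & \cite{GS}\\
$(1,\beta)$ & $\Ot(1+n/\beta)$ & All graphs & Folklore\\
$(1,\beta)$ & $\Ot(1+n/\beta^2)$ & All graphs & Theorem~\ref{thm:additive}\\ \hline
$(2,1)$ & $\Ot(n^{3/4})$ & All graphs & \cite{AG}\\
$(2+\varepsilon,1)$ & $\Ot(n^{2/3}/\varepsilon)$ & All graphs & \cite{RT}\\
$(2,1)$ & $\Ot(n^{2/3})$ & All graphs & Theorem~\ref{thm:twoone}
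\end{tabular}
\caption{Bits per node for routing in unweighted graphs on $n$ nodes with polylogarithmic addresses.}
\label{tab:summary}
\end{table}

\subparagraph{Related work}
The tradeoff between table size and stretch was first studied for general graphs by Peleg and Upfal
\cite{PU}, and most later work concerns multiplicative stretch. Thorup and Zwick \cite{TZ} obtained
stretch $4k-5$ with tables of $\Ot(n^{1/k})$ bits. For improvements see \cite{Chechik,RT,KR,CKLR}.
The additive error allowed by these results grows linearly with the distance. Small additive stretch is
known for special families, among them chordal graphs \cite{DG} and graphs with a core of small diameter
\cite{BC}.

\subparagraph{Techniques}
We split the nodes into about $n/\beta$ clusters of size and diameter about $\beta$. The nodes of a
cluster can share a directory with one entry for every other cluster, at a cost of $n/\beta^2$ entries
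per node. Sharing a directory among nearby nodes is a standard idea from name-independent routing, see
e.g.\ \cite{AGMNT}. The difficulty is that a lookup costs a detour of length about $\beta$. A message can
afford very few lookups, and each yields only polylogarithmically many bits, while its route may contain
polynomially many decisions.

We solve this in two steps. First we select paths so that each of them intersects only $\Ot(n/\beta)$
others of its own scale, and so that every distance is approximated using $O(\log n)$ of them. This step
is a variant of path buying \cite{BKMP}, in the form used for subsetwise spanners \cite{Pettie,CGK}, with
one hitting set per scale as in \cite{Woodruff}. As observed by Coppersmith and Elkin \cite{CE}, two
consistently chosen shortest paths branch at most twice, so there are few branchings along each selected
path.

The second step is the main new ingredient. We show that with $\Ot(\mu)$ bits per node a message can
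follow any path from a given family, with an error of $O(\log n)/\mu$ per branching on that path. The
message reads its instructions from the nodes it passes anyway. Where branchings are too dense for
this, it skips ahead using a scheme of logarithmic stretch, and those branchings pay for the detour.

\subparagraph{Routing with Multiplicative Stretch Two}
The lower bound stops at $\alpha=2$. P\u{a}tra\c{s}cu and Roditty \cite{PR} gave a distance oracle with
stretch $(2,1)$ and size $\Ot(n^{5/3})$, and Abraham and Gavoille \cite{AG} gave a $(2,1)$-routing scheme
with tables of $\Ot(n^{3/4})$ bits. Roditty and Tov \cite{RT} asked whether an oracle of size $S$ can in
general be matched by a routing scheme with the same stretch and tables of size about $S/n$. For the
oracle of \cite{PR} they came close, with stretch $(2+\varepsilon,1)$ and tables of
$\Ot(n^{2/3}/\varepsilon)$ bits. We remove the $\varepsilon$ by a short modification of their scheme
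(Theorem~\ref{thm:twoone}).

\subparagraph{Preliminaries}
Logarithms are base $2$, the notations $\Ot,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $n$,
and we assume that $n$ exceeds a suitable constant. In Sections~\ref{sec:clustering}--\ref{sec:additive}
the edges may have arbitrary lengths in $(0,1]$. For a path $P$ we write $|P|$ for its number of edges,
$\len(P)\le|P|$ for its length, and $P[x,y]$ for its subpath between $x$ and $y$.

Number the edges $e_1,e_2,\ldots$. The \emph{canonical path} $\pi(x,y)$ is the shortest path between $x$ and
$y$ that minimizes the sum of $2^i$ over its edges $e_i$. It is unique, and its subpaths are canonical.
So if two canonical paths share a node, then their intersection is a common subpath.

Given at most $n^2$ subsets of an $\ell$-element set, each of size at least $s\ge 1$, the greedy algorithm
finds a \emph{hitting set} of size $O((\ell/s)\log n)$ that meets all of them.

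\subparagraph{Overview}
Section~\ref{sec:clustering} defines the clusters and selects the paths. Section~\ref{sec:follow} shows
how to follow a path with small tables. Section~\ref{sec:additive} combines the two and proves
Theorem~\ref{thm:additive}. Section~\ref{sec:lower} recalls the lower bound, and
Section~\ref{sec:twoone} gives the $(2,1)$-routing scheme.

\section{Clustering}
\label{sec:clustering}

The cube of a connected graph has a Hamiltonian path, which can be read off from a spanning tree
\cite{Sekanina,Karaganis}. That is, we can order the nodes $v_1,\ldots,v_n$ so that consecutive nodes are
joined by a path of at most three edges. The address of $v_i$ will be its index $i$. Each node stores its
index and the at most three ports leading to each of its two neighbours in the order.

Let $1\le r\le n$ be an integer and put $\ell=\lfloor n/r\rfloor$. We cut the order into $\ell$ intervals,
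called \emph{clusters}. Each has $r$ nodes, except the last, which has between $r$ and $2r-1$. Every node
stores $n$ and $r$, so it can tell the cluster of a node from its index. A message can travel between
two nodes of the same cluster by stepping through the order, keeping the target index and the pending
ports in its header. We call this a \emph{local move}. It has length at most $6r$, and in particular two
nodes of the same cluster are at distance at most $6r$.

Let $h=\lfloor\log\ell\rfloor$. We choose sets of clusters
$S_0\supseteq S_1\supseteq\cdots\supseteq S_{h+1}=\emptyset$, where $S_0$ contains all clusters, such that
\begin{equation}
\label{eq:size}
  |S_i|=O(2^{-i}\ell\log n)
\end{equation}
and every canonical path that meets at least $2^i$ clusters meets a cluster of $S_i$. To do so, take a
hitting set for each $1\le i\le h$ and let $S_i$ be the union of those with index at least $i$. For
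$i=h+1$ there is nothing to hit, as $\ell<2^{h+1}$. The \emph{rank} of a node is the largest $i$ such that
its cluster is in $S_i$.

\begin{definition}
For $0\le i\le h$, an \emph{$i$-link} is a canonical path with at least one edge whose two endpoints have
rank at least $i$ and whose inner nodes have rank at most $i$. A \emph{link} is an $i$-link for some $i$.
\end{definition}

\begin{lemma}
\label{lem:links}
An $i$-link meets at most $3\cdot2^i$ clusters. Every canonical path is a concatenation of at most $2h+1$
links.
\end{lemma}
\begin{proof}
The inner nodes of an $i$-link, if there are any, form a canonical path that avoids $S_{i+1}$. They
therefore meet at most $2^{i+1}-1$ clusters, and the endpoints add at most two.

Now let $P$ be a canonical path, and let $m$ be the largest rank on it. For $0\le i\le m$ let $x_i$ and
$y_i$ be the first and the last node of $P$ of rank at least $i$. The nodes
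$x_0,\ldots,x_m,y_m,\ldots,y_0$ appear on $P$ in this order, possibly with repetitions, and $x_0,y_0$ are
the endpoints of $P$. For $i<m$, each of $P[x_i,x_{i+1}]$ and $P[y_{i+1},y_i]$ is a single node or an
$i$-link. Similarly $P[x_m,y_m]$ is a single node or an $m$-link.
\end{proof}

An $i$-link may intersect very many other $i$-links. The next lemma selects a subfamily in which this
does not happen, and which can replace all the rest.

\begin{lemma}
\label{lem:buying}
For each $0\le i\le h$ there is a family $\Pi_i$ of $i$-links with the following properties.
\begin{enumerate}
\item Every path of $\Pi_i$ shares a node with only $O(\ell\log n)$ paths of $\Pi_i$.
\item For every $i$-link $\pi(x,y)$ there is a walk from $x$ to $y$ of length at most $d(x,y)+42r$ that
consists of at most three local moves and at most two subpaths of paths of $\Pi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
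Start with $\Pi_i=\emptyset$. For a cluster $C$, let $R(C)\subseteq S_i$ be the set of clusters $A$ such that
some path currently in $\Pi_i$ has an endpoint in $A$ and meets $C$. Go through the $i$-links in any order.
Let $\pi(x,y)$ be the current one, and let $A$ and $B$ be the clusters of $x$ and $y$. We add $\pi(x,y)$ to
$\Pi_i$ unless it meets a cluster $C$ with $A,B\in R(C)$.

When a path is added, $R(C)$ grows for every cluster $C$ that it meets. Hence each cluster is met by at
most $|S_i|$ paths of $\Pi_i$. By Lemma~\ref{lem:links} and \eqref{eq:size}, a path of $\Pi_i$ shares a node
with at most $3\cdot2^i|S_i|=O(\ell\log n)$ of them.

Whether or not $\pi(x,y)$ was added, it afterwards has a node $z$ in a cluster $C$ with $A,B\in R(C)$. So
one path of $\Pi_i$ contains nodes $x'\in A$ and $z'\in C$, and one contains nodes $z''\in C$ and
$y'\in B$. Walk through $x,x',z',z'',y',y$, using local moves and these two paths alternately. The paths
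are shortest paths, so the length is at most
\[
  18r+d(x',z')+d(z'',y')\le 18r+\bigl(d(x,z)+12r\bigr)+\bigl(d(z,y)+12r\bigr)=d(x,y)+42r\,.\qedhere
\]
\end{proof}

\section{Following a Path}
\label{sec:follow}

In this section $\Pi$ is any family of at most $n^2$ simple paths in $G$, listed in a fixed order, and
$\mu\ge1$ is an integer. We want a message to travel from one node of a path of $\Pi$ to another, using
tables of $\Ot(\mu)$ bits. We need one known result.

\begin{lemma}[\cite{TZ}]
\label{lem:TZ}
For every integer $k\ge2$, every connected undirected graph with positive edge lengths has a
$(4k-5,0)$-routing scheme with tables of $\Ot(kn^{1/k})$ bits and with addresses and headers of
$O(k\log^2n)$ bits. It can be constructed in expected polynomial time.
\end{lemma}

We take $k=\lceil\log n\rceil$ and call the result the \emph{backup scheme}. Its tables have $\Ot(1)$ bits
and its multiplicative stretch is $\gamma=O(\log n)$. To avoid confusion, we refer to its addresses as
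\emph{labels}.

For an edge $e$, let $b(e)$ be the number of paths of $\Pi$ that contain an endpoint of $e$ but do not
contain $e$. For a path $Q$ let $b(Q)=\sum_{e\in Q}b(e)$. This counts the branchings along $Q$.

Informally, consider a piece of about $2^j$ edges with at most $\mu2^j$ branchings. We will see that all
such pieces through a given node are contained in about $\mu2^j$ paths. Each of those paths needs only
one instruction for every $\Theta(2^j)$ nodes, so the instructions can be spread out with $O(\mu)$ per node. An
instruction at scale $j$ says how to reach the next one by using scale $j-1$. A piece with more than
$\mu2^j$ branchings is crossed with the backup scheme. We now make this precise. Let
$J=\lceil\log n\rceil$.

\begin{definition}
Let $2\le j\le J$. A subpath $Q$ of a path of $\Pi$ is \emph{$j$-light} if $1\le|Q|\le2^j$ and
$b(Q)\le\mu2^j$. The \emph{owner} of $Q$ is the first path of $\Pi$ that contains $Q$. A path $P\in\Pi$ is
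\emph{$j$-active} at a node $v$ if it owns a $j$-light path that contains $v$.
\end{definition}

\begin{lemma}
\label{lem:active}
At most $\mu2^j+1$ paths are $j$-active at any node $v$.
\end{lemma}
\begin{proof}
Let $P$ be the last path that is $j$-active at $v$, and let $Q$ be a $j$-light path through $v$ owned by
$P$. Any other path $P'$ that is $j$-active at $v$ comes before $P$, so it does not contain $Q$. As $P'$
does contain $v$, some edge of $Q$ has an endpoint on $P'$ without being an edge of $P'$. Thus $P'$
contributes to $b(Q)$, and there are at most $b(Q)\le\mu2^j$ such paths $P'$.
\end{proof}

\begin{lemma}
\label{lem:checkpoints}
For each $2\le j\le J$ we can mark some nodes of each $P\in\Pi$ as \emph{$j$-checkpoints of $P$} so that the
following holds.
\begin{enumerate}
\item Every node is a $j$-checkpoint of at most $5\mu$ paths.
\item Any $2^{j-1}$ consecutive nodes of a $j$-light path include a $j$-checkpoint of its owner.
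\end{enumerate}
\end{lemma}
\begin{proof}
Starting from one end, cut each $P\in\Pi$ into \emph{blocks} of exactly $2^{j-2}$ consecutive nodes, and
ignore a shorter remainder. Blocks of different paths are treated as different. Call a block of $P$
\emph{active} if $P$ is $j$-active at all of its nodes.

By Lemma~\ref{lem:active}, a node lies in at most $\mu2^j+1\le5\mu2^{j-2}$ active blocks. So any $x$ active
blocks cover at least $x/(5\mu)$ nodes. Apply Hall's theorem with $5\mu$ copies of each node. It gives a
choice of one node from each active block such that no node is chosen more than $5\mu$ times. The nodes
chosen from blocks of $P$ are the $j$-checkpoints of $P$.

Any $2^{j-1}$ consecutive nodes of a $j$-light path $Q$ include a whole block of its owner. This block is
active because it lies in $Q$, so it contains a checkpoint.
\end{proof}

Next we define the instructions. From now on a path of $\Pi$ comes with one of its two directions, and
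its \emph{name} is its position in $\Pi$ together with the direction. Checkpoints do not depend on the
direction. For a node $x$ on $P$ we define \emph{tickets} $\tau_j(P,x)$ and \emph{signs} $\sigma_j(P,x)$ by
induction on $j\le J$.
\begin{itemize}
\item The ticket $\tau_1(P,x)$ lists the ports of the next two edges of $P$ after $x$, or fewer if $P$ ends
sooner.
\item For $j\ge2$, the sign $\sigma_j(P,x)$ is the triple $(\delta,c,\tau_{j-1}(P,x))$. Here $c$ is the first
$j$-checkpoint of $P$ strictly after $x$, given by its label, and $\delta=|P[x,c]|$. If there is no such
checkpoint, then $\delta=\infty$ and $c$ is blank.
\item For $j\ge2$, let $Q$ be the longest $j$-light path that starts at $x$ and follows $P$. Let $P'$ be its
owner, directed like $Q$. The ticket $\tau_j(P,x)$ consists of its \emph{range} $|Q|$, the name of $P'$, and
the sign $\sigma_j(P',x)$. If there is no such $Q$, the ticket has range $0$ and no other content.
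\end{itemize}
A ticket or sign of level $j\ge2$ holds $O(1)$ numbers, at most one label, and at most one ticket of level
$j-1$. So all tickets and signs have $\Ot(1)$ bits.

Whenever $c$ is a $j$-checkpoint of $P$, the table of $c$ stores $\sigma_j(P,c)$ for both directions of $P$,
indexed by $j$ and the name. By Lemma~\ref{lem:checkpoints} this is at most $10\mu J$ signs per node. Each
node also stores its backup table.

A message moves by running Algorithm 1. The node $y$ is given by its label, and $D$ is the number of
edges of the path that remain before $y$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} $\Follow(j,\tau,y,D)$\\[4pt]
\begin{tabular}{rl}
1 & If $j=1$: use the first $D$ ports listed in $\tau$, and return.\\
2 & If $D$ exceeds the range of $\tau$: go to $y$ by the backup scheme, and return.\\
3 & Read the name of $P'$ and the sign $(\delta,c,\tau')$ from $\tau$.\\
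4 & While $\delta<D$:\\
5 & \qquad Call $\Follow(j-1,\tau',c,\delta)$, and set $D:=D-\delta$.\\
6 & \qquad Replace $(\delta,c,\tau')$ by the sign $\sigma_j(P',c)$ in the table of the current node.\\
7 & Call $\Follow(j-1,\tau',y,D)$.
\end{tabular}
\end{minipage}}
\end{center}

\begin{lemma}
\label{lem:correct}
Let $1\le j\le J$, let $x$ come before $y$ on $P\in\Pi$, and suppose that $D=|P[x,y]|$ satisfies
$1\le D\le2^j$. If a message at $x$ runs $\Follow(j,\tau_j(P,x),y,D)$, then it ends at $y$ after a walk of
length at most
\begin{equation}
\label{eq:cost}
  \len(P[x,y])+\frac{\gamma}{\mu}\,b(P[x,y])\,.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=1$ the message walks along $P[x,y]$. Let $j\ge2$.

Suppose that $D$ exceeds the range. Then $P[x,y]$ is not $j$-light although it has at most $2^j$ edges, so
$b(P[x,y])>\mu2^j\ge\mu D$. The walk in line 2 has length at most
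$\gamma\, d(x,y)\le\gamma D\le\frac\gamma\mu b(P[x,y])$.

Otherwise $P[x,y]$ is a prefix of the $j$-light path $Q$ in the definition of the ticket, and so
$P[x,y]=P'[x,y]$. We claim that the following holds each time line 4 is tested: the message is at a
node $z\ne y$ of $P'[x,y]$, the variable $D$ equals $|P'[z,y]|$, and $(\delta,c,\tau')=\sigma_j(P',z)$.

This is true the first time, with $z=x$. Assume it is true at some test. If $D>2^{j-1}$, then the $2^{j-1}$
nodes following $z$ lie on $Q$, so $\delta\le2^{j-1}$ by Lemma~\ref{lem:checkpoints}. Hence in all cases
\[
  1\le\min\{\delta,D\}\le2^{j-1}\,.
\]
Since $\tau'=\tau_{j-1}(P',z)$, the induction hypothesis applies to the next recursive call, whether it is
in line 5 or in line 7. If $\delta<D$, that call takes the message to $c$, which lies strictly between $z$
and $y$. As $c$ is a $j$-checkpoint of $P'$, the lookup in line 6 succeeds, and the claim holds at the next
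test with a smaller $D$. If $\delta\ge D$, the call takes the message to $y$.

The subpaths handled by the recursive calls partition the edges of $P[x,y]$. Both terms of
\eqref{eq:cost} are sums over edges, so adding up the bounds for these calls proves the lemma.
\end{proof}

The header holds the call stack, which has at most $J$ frames of $\Ot(1)$ bits each, and the header of the
backup scheme when that is in use. Only the table of the current node is ever read. Every subpath has
fewer than $n\le2^J$ edges, so Lemma~\ref{lem:correct} always applies with $j=J$. We have shown the
following.

\begin{lemma}
\label{lem:follow}
There are tables of $\Ot(\mu)$ bits per node with the following property. For every $P\in\Pi$ and all nodes
$x,y$ on $P$, there is a header of $\Ot(1)$ bits that takes a message from $x$ to $y$ along a walk of length
at most $\len(P[x,y])+\gamma\, b(P)/\mu$. The header has $\Ot(1)$ bits throughout.
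\end{lemma}

\section{Constructing $(1,\beta)$-Routing Schemes}
\label{sec:additive}

The clusters alone give the folklore bound. Let every node store, for each cluster, the first port of a
shortest path to the first node of that cluster, and finish with a local move. This has additive stretch
$O(r)$ and tables of $\Ot(n/r)$ bits. We now save a second factor of $r$.

Set
\[
  \mu=\left\lceil\frac{n\log^2n}{r^2}\right\rceil
\]
and apply Lemma~\ref{lem:follow} separately to each of the families $\Pi_0,\ldots,\Pi_h$ from
Lemma~\ref{lem:buying}. Consider $P\in\Pi_i$. The paths of $\Pi_i$ are canonical, so any of them that meets $P$
does so in one common subpath, and contributes at most $2$ to $b(P)$. Therefore $b(P)=O(\ell\log n)$.
Following a subpath of $P$ by Lemma~\ref{lem:follow} thus adds to its length at most
\begin{equation}
\label{eq:overhead}
  \frac{\gamma\, b(P)}{\mu}=O\!\left(\frac{\ell\log^2n}{\mu}\right)=O(r)\,.
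\end{equation}

For every ordered pair of distinct clusters $A,B$ we prepare an \emph{itinerary}. Let $u_A$ and $u_B$ be
their first nodes. Split $\pi(u_A,u_B)$ into at most $2h+1$ links by Lemma~\ref{lem:links}, and replace each
link by the walk from Lemma~\ref{lem:buying}. The itinerary lists the resulting $O(\log n)$ pieces in order.
A local move is described by the index of its last node. A subpath of a path of $\Pi_i$ is described by
$i$ and the header from Lemma~\ref{lem:follow}. An itinerary therefore has $\Ot(1)$ bits. If $B$ is the
$q$th cluster, we store the itinerary for $(A,B)$ at the node in position $1+(q\bmod r)$ of $A$. Each node
receives at most $\lceil\ell/r\rceil$ itineraries.

Consider a message from $s\in A$ to $t\in B$. If $A=B$ it makes one local move. Otherwise it makes a local
move to the node holding the itinerary for $(A,B)$ and copies the itinerary into its header. It then
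makes a local move to $u_A$, carries out the itinerary, and makes a local move from $u_B$ to $t$.

\begin{lemma}
\label{lem:scheme}
This scheme has additive stretch $O(r\log n)$, tables of $\Ot(1+n/r^2)$ bits and headers of $\Ot(1)$ bits.
\end{lemma}
\begin{proof}
If $A=B$ the walk has length at most $6r$. Otherwise, by Lemma~\ref{lem:buying} and \eqref{eq:overhead}, its
length is at most
\[
  18r+d(u_A,u_B)+(2h+1)\bigl(42r+O(r)\bigr)\,.
\]
Since $d(u_A,u_B)\le d(s,t)+12r$, this is at most $d(s,t)+O(r\log n)$.

A node stores $O(\log n)$ bits for local moves, $\Ot(\mu)$ bits for each of the $h+1$ families, and at most
$1+n/r^2$ itineraries. The header holds the address of $t$, one itinerary, and the state of the current
piece.
\end{proof}

Let $K$ be a constant such that the additive stretch in Lemma~\ref{lem:scheme} is at most $Kr\log n$. Given
$\beta\ge1$, we may assume that $\beta\le\sqrt n$, as the bound below is already $\Ot(1)$ for
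$\beta=\sqrt n$. If $\beta<K\log n$, we store complete shortest-path tables, which take
$O(n\log n)=\Ot(n/\beta^2)$ bits. Otherwise we take $r=\lfloor\beta/(K\log n)\rfloor$. Apart from
Lemma~\ref{lem:TZ}, the construction uses only shortest paths, greedy selection and bipartite matching.
This proves the main result.

\begin{theorem}
\label{thm:additive}
Let $G$ be a connected undirected graph on $n$ nodes with edge lengths in $(0,1]$, and let $\beta\ge1$.
Then $G$ has a $(1,\beta)$-routing scheme in which every table has $\Ot(1+n/\beta^2)$ bits, addresses have
$\lceil\log n\rceil$ bits and headers have $\Ot(1)$ bits. It can be constructed in expected polynomial
time.
\end{theorem}

\section{The Lower Bound}
\label{sec:lower}

That Theorem~\ref{thm:additive} is optimal up to polylogarithmic factors is the result of Gavoille and
Sommer \cite{GS}. For completeness we give the encoding argument behind it, in a form that covers every
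$\alpha<2$. We claim no novelty for this section. As usual, the rule that maps a table and a header to a
decision does not depend on the graph, and whatever a node knows counts as part of its table.

\begin{theorem}[cf.\ \cite{GS}]
\label{thm:lower}
Let $1\le\alpha<2$ and $\beta,a\ge1$. Suppose that every connected unweighted graph on $n$ nodes has an
$(\alpha,\beta)$-routing scheme with tables of at most $\mu$ bits and addresses of at most $a$ bits. Then,
regardless of the header length,
\[
  \mu+1=\Omega\!\left(\frac{(2-\alpha)^2\,n}{a\beta^2}\right).
\]
\end{theorem}
\begin{proof}
We may take $a$ to be an integer. Put $L=\lfloor\beta/(4-2\alpha)\rfloor+1$, so that $4L>2\alpha L+\beta$ and
$L=O(\beta/(2-\alpha))$. Put $p=2(a+1)$ and $q=\lfloor n/(4pL)\rfloor$. It suffices to show
$\mu+1=\Omega(n/(pL^2))$. This is trivial for $q=0$, so assume $q\ge1$.

For a matrix $M\in\{0,1\}^{p\times q}$, form a bipartite graph with nodes $s_1,\ldots,s_p,t_1,\ldots,t_q$ on one
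side and nodes $x_{i,0},x_{i,1}$ for $1\le i\le p$ on the other. Join $s_i$ to $x_{i,0}$ and $x_{i,1}$, and join
$t_j$ to $x_{i,M_{ij}}$ for all $i,j$. Replace every edge by a path of $L$ edges. The graph is connected and has
at most $4pqL\le n$ nodes, and we pad it to $n$ nodes with a path hanging from $t_1$. Let $I_i$ be the set of
$2L-1$ nodes at distance less than $L$ from $s_i$. Number their ports independently of $M$.

A message from $s_i$ to $t_j$ first leaves $I_i$ at $x_{i,0}$ or $x_{i,1}$, after at least $L$ steps. The node
$x_{i,1-M_{ij}}$ is at distance at least $3L$ from $t_j$, while $d(s_i,t_j)=2L$. Since $4L>2\alpha L+\beta$, the
message must leave at $x_{i,M_{ij}}$. So $M$ can be recovered by simulation from the tables of
$I_1\cup\cdots\cup I_p$ and the addresses of $t_1,\ldots,t_q$. Counting these strings gives
\[
  pq\le2Lp(\mu+1)+q(a+1)=2Lp(\mu+1)+pq/2\,,
\]
and hence $\mu+1\ge q/(4L)\ge n/(32pL^2)$.
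\end{proof}

\section{$(2,1)$-Routing Schemes}
\label{sec:twoone}

In this section $G$ is unweighted. We use the framework of Roditty and Tov \cite{RT}, which builds on
\cite{PR,AG,AGMNT}. In its hardest case the source $u$ sends the message to a nearby node $w$ that is
responsible for the target $v$. In \cite{RT} the node $w$ then approximates a shortest path from $w$ to $v$,
and this is where $\varepsilon$ is lost. We instead let $w$ store its best route to $v$ with a constant
number of pieces, and compare that with a route leading back through $u$. We use two known tools.

\begin{lemma}[\cite{TZ,FG}]
\label{lem:tree}
For any tree in $G$ there are tables, addresses and headers of $O(\log^2n)$ bits that route between any two
nodes of the tree along the path in the tree.
\end{lemma}

\begin{lemma}[\cite{TZ}]
\label{lem:centers}
For every integer $1\le s\le n$ there is a set $A_1$ of $O(s\log n)$ nodes such that, for every node $z$, at
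most $4n/s$ nodes $v$ satisfy $d(z,v)<d(v,A_1)$.
\end{lemma}

Let $k=\lceil n^{1/3}\rceil$ and $m=\lceil3k\ln n\rceil$. Let $N(u)$ consist of the $m$ nodes nearest to $u$, with
ties broken arbitrarily, and let $\rho(u)\ge1$ be the largest distance from $u$ to a node of $N(u)$. Every
node at distance less than $\rho(u)$ from $u$ lies in $N(u)$. Color the nodes with $0,\ldots,k-1$ so that every
$N(u)$ contains every color. A random coloring fails with probability at most $nk\,e^{-m/k}<1$, so such a
coloring exists.

The set $A$ of \emph{landmarks} is the union of three sets:
\begin{itemize}
\item the set $A_1$ from Lemma~\ref{lem:centers} with $s=k^2$,
\item a hitting set for the sets $N(u)$, and
\item all nodes that lie in $N(u)$ for more than $k^2$ different $u$.
\end{itemize}
The last set has at most $nm/k^2$ nodes, so $|A|=\Ot(n^{2/3})$. Let $\eta(v)=d(v,A)$, and note that
$\eta(v)\le\rho(v)$.

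For each landmark we take a BFS tree of $G$ rooted there. For every other node $u$ we take a BFS tree rooted
at $u$, and keep only the nodes of $N(u)$ whose path from the root contains no landmark. They form a subtree
$T_u$. Every node lies in at most $|A|+k^2$ of these trees, and we apply Lemma~\ref{lem:tree} to all of them.

A \emph{leg} is a single edge or a path in one of the trees. A message at the start of a leg can traverse
it given $\Ot(1)$ bits, namely a port, or the name of a tree and an address in it. We use two kinds of
legs in the trees.
\begin{enumerate}
\item[(i)] If $w\in N(u)$, there is a leg of length $d(u,w)$ between $u$ and $w$, in either direction. Indeed, if
some shortest path between them contains a landmark, we use the tree of that landmark, and otherwise we
use $T_u$.
\item[(ii)] If $z$ lies on a shortest path from $u$ to $v$, there is a leg from $u$ to $v$ of length at most
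$d(u,v)+2\eta(z)$, in the tree of a landmark nearest to $z$.
\end{enumerate}
The \emph{plan} for a pair $(x,v)$ is a shortest walk from $x$ to $v$ among those made of at most six legs. It
can be written with $\Ot(1)$ bits. We say that $v$ is \emph{close to} $u$ if some node $z$ has
$d(u,z)<\rho(u)$ and $d(z,v)<\eta(v)$. There are at most $m$ choices for $z$, so by Lemma~\ref{lem:centers} at
most $4nm/k^2=\Ot(n^{2/3})$ nodes are close to $u$.

The address of $v$ consists of its index, the number $\eta(v)$, the name of a nearest landmark, and the
address of $v$ in the tree of that landmark. Besides its tree tables, a node $u$ stores
\begin{itemize}
\item $\rho(u)$, and for each color a leg of kind (i) to a node of that color in $N(u)$,
\item the plan for $(u,v)$ for every $v$ close to $u$, and
\item the plan for $(u,v)$ for every $v$ whose index modulo $k$ is the color of $u$.
\end{itemize}
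This is $\Ot(n^{2/3})$ bits in total. A message from $u$ to $v$ is routed by the first rule that applies.
\begin{enumerate}
\item If $v$ is close to $u$, use the plan for $(u,v)$.
\item If $\eta(v)\le\rho(u)$, use the tree named in the address of $v$.
\item Go to the stored node $w\in N(u)$ whose color is the index of $v$ modulo $k$, and use the plan for
$(w,v)$.
\end{enumerate}

\begin{lemma}
The message travels at most $2d(u,v)+1$ edges.
\end{lemma}
\begin{proof}
Write $d=d(u,v)$, $\rho=\rho(u)$ and $\eta=\eta(v)$, and fix a shortest path $P$ from $u$ to $v$. If $v$ is close
to $u$, then $\eta\ge1$ and $d\le\rho+\eta-2$. Conversely, if these two inequalities hold, then the node of $P$
at distance $\min\{d,\rho-1\}$ from $u$ witnesses that $v$ is close to $u$. That node lies in $N(u)\cap N(v)$, so
by (i) the plan in rule 1 has length $d$. It also follows that if rule 1 does not apply, then
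\begin{equation}
\label{eq:apart}
  \eta=0\qquad\text{or}\qquad\rho+\eta\le d+1\,.
\end{equation}
In rule 2 we therefore have $2\eta\le d+1$, and by (ii) with $z=v$ the walk has length at most
$d+2\eta\le2d+1$.

In rule 3 we have $\eta\ge\rho+1$. Let $x$ be the node of $P$ at distance $\rho-1$ from $u$, and let $y$ be the
node of $P$ at distance $\eta-1$ from $v$. By \eqref{eq:apart} both exist and $x$ comes before $y$. We have
$x\in N(u)$ and $y\in N(v)$, and the distance between them is
\[
  g=d+2-\rho-\eta\le d+1-2\rho\,.
\]
We claim that some walk from $u$ to $v$ with at most five legs has length at most $d+g$. Let $z$ be the node
of $P$ that lies $\lfloor g/2\rfloor$ edges after $x$. If $\eta(z)\le\lfloor g/2\rfloor$, then one leg suffices by (ii).
Otherwise $\rho(z)\ge\eta(z)>\lfloor g/2\rfloor$. Then $N(z)$ contains $x$, and it also contains the node $z'$ that
lies $\lfloor g/2\rfloor$ edges after $z$. The node $z'$ is $y$ or the predecessor of $y$. By (i) we can pass through
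$u,x,z,z',y,v$ with at most five legs of total length $d$. This proves the claim.

By (i) there is also a leg from $w$ back to $u$ of length at most $\rho$. So the plan for $(w,v)$ has length at
most $\rho+d+g$. Together with the trip from $u$ to $w$, the message travels at most $2\rho+d+g\le2d+1$ edges.
\end{proof}

We have proved the following.

\begin{theorem}
\label{thm:twoone}
Every connected, unweighted, undirected graph on $n$ nodes has a $(2,1)$-routing scheme in which every table
has $\Ot(n^{2/3})$ bits and addresses and headers have $\Ot(1)$ bits.
\end{theorem}

\end{document}
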